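\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Net}{\mathcal{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weak $\eps$-nets on curved surfaces]{On the minimal size of weak $\eps$-nets for the uniform measure on a curved surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be the uniform probability measure on the unit sphere in $\R^3$. We prove that the smallest set of points which meets every closed convex set of $\sigma$-measure at least $\eps$ has size of exact order $\eps^{-1}\log(1/\eps)$. This closes the gap between the trivial lower bound $\eps^{-1}$, which is the correct order for the circle, and the upper bound $\eps^{-1}\log^2(1/\eps)$ of Bradford and Capoyleas. The result holds for all closed convex $C^2$ surfaces of positive curvature, and the lower bound holds on every compact $C^2$ manifold of dimension at least two whose second fundamental form does not vanish identically. For spheres in $\R^d$, $d\ge4$, we express the minimal size, up to a factor $\log\log(1/\eps)$, in terms of the Danzer--Rogers problem in dimension $d-2$.
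\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of points needed to pierce all convex sets which contain a given proportion of a surface. A weak $\eps$-net for a probability measure $\mu$ on $\R^d$ is a finite set which meets every closed convex set of measure at least $\eps$. The word ``weak'' indicates that its points may be placed anywhere in space, and need not belong to the support of $\mu$. The notion goes back to Haussler and Welzl \cite{hw}. Alon, B\'ar\'any, F\"uredi and Kleitman \cite{abfk} proved that there is always such a net whose size is bounded in terms of $\eps$ and $d$, a fact which is central to the solution of the Hadwiger--Debrunner problem \cite{ak}. For the worst possible measure, upper bounds were obtained in \cite{ceggsw,rubin}, and Bukh, Matou\v{s}ek and Nivasch \cite{bmn} gave the first superlinear lower bound by means of a very unevenly stretched grid. See \cite{bbz,plane} for recent work on the worst case, and \cite{mat} for the dependence on the dimension when $\eps$ is fixed.

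We will be concerned with a classical special case, the uniform distribution on a sphere. Here every subset of the support is in convex position, so the usual $\eps$-net theorem for range spaces of bounded VC dimension does not apply. Chazelle, Edelsbrunner, Grigni, Guibas, Sharir and Welzl \cite{ceggsw} used hyperbolic geometry to show that uniformly distributed points on a circle have weak $\eps$-nets of the optimal size $O(\eps^{-1})$. For spheres of higher dimension, Bradford and Capoyleas \cite{bc} obtained nets of size $O(\eps^{-1}\log^2(1/\eps))$. As far as we know, this has remained the best upper bound, and nothing beyond the trivial lower bound of order $\eps^{-1}$ was known. In particular, it was open whether the linear bound for the circle extends to the sphere in $\R^3$.

Our aim is to determine the correct order for the sphere in $\R^3$. It turns out to be $\eps^{-1}\log(1/\eps)$, so both of the previous bounds can be improved. The problem is closely related to a well-known question in geometry. If the sphere is replaced by a flat cube, then asking for nets of size $O(\eps^{-1})$ is the Danzer--Rogers problem, the finite form of Danzer's question about sets of finite density which meet all convex bodies of volume one; see \cite{adiceam,bw,sw}. We do not settle the flat case, but we show that the answer is negative as soon as there is any curvature. We also show that the problem for the sphere in $\R^d$ is essentially a sum of Danzer--Rogers problems in dimension $d-2$, one for each dyadic scale. For $d=3$ these problems are one-dimensional, and this is what makes a sharp result possible.

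\section{Main Results}

The results are stated in this section, and our notation is collected in the following one.

\begin{defin}[Weak $\eps$-net]
Let $\mu$ be a Borel probability measure on $\R^d$. A finite set $\Net\subset\R^d$ is a \emph{weak $\eps$-net} for $\mu$ if it meets every closed convex set $K$ with $\mu(K)\ge\eps$. We write $W(\mu,\eps)$ for the least cardinality of such a set.
\end{defin}

By an \emph{ovaloid} we mean the boundary of a convex body which is of class $C^2$ and has positive Gaussian curvature everywhere. For a compact submanifold $M\subset\R^d$, possibly with boundary, $\sigma_M$ denotes its surface measure, normalized to have total mass one.

\begin{thm}\label{main}
Let $M$ be the unit sphere, or any other ovaloid, in $\R^3$. Then for all sufficiently small $\eps>0$,
\[
W(\sigma_M,\eps)\asymp \frac1\eps\log\frac1\eps .
\]
\end{thm}

The lower bound needs neither convexity nor any restriction on the codimension.

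\begin{thm}\label{lower}
Let $M\subset\R^d$ be a compact $C^2$ submanifold of dimension at least $2$ whose second fundamental form does not vanish identically. Then for all sufficiently small $\eps>0$,
\[
W(\sigma_M,\eps)\gg \frac1\eps\log\frac1\eps .
\]
\end{thm}

\begin{defin}[Danzer--Rogers function]
For $m\ge1$ and $u>0$, let $D_m(u)$ be the least cardinality of a non-empty set which meets every convex body in $[0,1]^m$ of volume at least $u$. We put
\[
\Sigma_m(\eps):=\sum_{0\le j\le\log_2(1/\eps)}2^{-j}D_m(2^{-j}).
\]
\end{defin}

\begin{thm}\label{general}
Let $M$ be an ovaloid in $\R^d$, where $d\ge3$. Then for all sufficiently small $\eps>0$,
\[
\frac{\Sigma_{d-2}(\eps)}{\eps\log\log(1/\eps)}\ll W(\sigma_M,\eps)\ll\frac{\Sigma_{d-2}(\eps)}{\eps}.
\]
\end{thm}

Equally spaced points give $D_1(u)\le1+1/u$, and hence $\Sigma_1(\eps)\ll\log(1/\eps)$. Thus Theorem \ref{main} follows from Theorem \ref{lower} and the upper bound in Theorem \ref{general}. In this case the net is explicit.

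\begin{rem}
For $d\ge4$ we do not obtain an explicit order of magnitude. The known estimate $D_m(u)\ll u^{-1}\log(2/u)$ gives $\Sigma_m(\eps)\ll\log^2(1/\eps)$, which recovers the bound of \cite{bc}. A positive answer to the Danzer--Rogers problem in dimension $d-2$ would give the order $\eps^{-1}\log(1/\eps)$. Conversely, improving the bound of \cite{bc} by more than a factor $\log\log(1/\eps)$ would improve the above estimate for $D_{d-2}(u)$ along a sequence $u\to0$.
\end{rem}

The same bounds hold for uniformly distributed finite point sets.

\begin{cor}\label{finite}
Let $M$ be an ovaloid, and let $P_k\subset M$ be finite sets whose normalized counting measures $\mu_k$ converge weakly to $\sigma_M$. Then the bounds above remain valid with $W(\mu_k,\eps)$ in place of $W(\sigma_M,\eps)$, for all $k\ge k_0(\eps)$, with implied constants depending only on $M$.
\end{cor}

\section{Notation and Preparations}

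The manifold $M$ is fixed throughout, and $n\ge2$ is its dimension. We write $X\ll Y$ if $X\le CY$ for a constant $C$ depending at most on $M$ and on the dimensions involved, and $X\asymp Y$ if $X\ll Y\ll X$. Lebesgue measure is denoted by $\lambda$ in every dimension, $|\Net|$ is the cardinality of $\Net$, and $B(x,t)$ is a closed Euclidean ball. A convex body is a compact convex set with non-empty interior. The identity matrix is $\mathbb{I}$.

The proofs take place on graphs over the cube $I:=[0,1]^n$. For $f\in C^2(I)$ and $c,x\in I$ we put
\[
F(x):=(x,f(x)),\qquad g_c(x):=f(x)-f(c)-\nabla f(c)\cdot(x-c).
\]
Thus $g_c(x)$ is the height of $F(x)$ above the tangent hyperplane at $F(c)$. A finite set in $\R^{n+1}$ is called a \emph{$v$-net for $f$} if it meets $\conv F(E)$ for every compact $E\subset I$ with $\lambda(E)\ge v$. The parameter $v$ is always assumed to be sufficiently small. We will use two conditions on $f$, in which $b\ge1$ is a constant. The first is
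\begin{equation}\label{curved}
\partial_1^2f\ge2\quad\text{and}\quad\|\nabla^2f\|\le2b\qquad\text{on }I,
\end{equation}
where $\|\cdot\|$ is the operator norm. The second, stronger one is
\begin{equation}\label{convex}
2\,\mathbb{I}\le\nabla^2f\le2b\,\mathbb{I}\qquad\text{on }I.
\end{equation}
By Taylor's theorem, \eqref{convex} implies
\begin{equation}\label{taylor}
|x-c|^2\le g_c(x)\le b|x-c|^2,\qquad|\nabla g_c(x)|\le2b|x-c|.
\end{equation}

For the lower bound in Theorem \ref{general} we need to replace the class of all convex bodies by a test family of polynomial size, so that a union bound can be applied. Such discretizations are known; one by rotated boxes is constructed by Stefanescu \cite[Section 4, Step 5]{stef}. We use the following version with simplices, which is proved in the Appendix for completeness.

\begin{lem}\label{test}
For every $m\ge1$ there is a constant $C_m\ge2$ with the following properties.
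\begin{itemize}
\item[(i)] Every convex body $K\subset\R^m$ lies in a slab of width at most $C_m\lambda(K)^{1/m}$.
\item[(ii)] For $0<u\le1/C_m$ there is a family $\mathfrak{T}(u)$ of at most $u^{-C_m}$ simplices in $[0,1]^m$, each of volume at least $u$, such that every convex body in $[0,1]^m$ of volume at least $C_mu$ contains a member of $\mathfrak{T}(u)$.
\end{itemize}
\end{lem}

A given member of $\mathfrak{T}(u/C_m)$ is missed by $k$ independent uniform points with probability at most $\exp(-ku/C_m)$. Hence Lemma \ref{test} yields the estimate $D_m(u)\ll u^{-1}\log(2/u)$ for $0<u\le 1$ mentioned above; compare \cite{sw}. In particular, $D_m(u)$ is finite. We also need to know that it does not vary too quickly.

\begin{lem}\label{doubling}
For all $u>0$ we have $D_m(2u)\le D_m(u)\ll D_m(2u)$. Consequently, for fixed $A,A'>0$ and sufficiently small $v$ we have $\Sigma_m(Av)\asymp\Sigma_m(v)$ and
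\begin{equation}\label{sum}
\sum_{j\ge0,\ 2^{jn}v\le A'}2^{jn}D_m(A2^{jn}v)\asymp\frac{\Sigma_m(v)}{v},
\end{equation}
where the implied constants may also depend on $A$ and $A'$.
\end{lem}

\begin{proof}
The first inequality is clear. For the second, note that the intersection of $[0,1]^m$ with any hyperplane lies in the interior of a rotated box of volume $1/2$. By compactness there are $\eta>0$ and finitely many such boxes, depending only on $m$, such that the intersection of $[0,1]^m$ with any slab of width at most $\eta$ lies in one of them. We may assume that $C_mu^{1/m}\le\eta$, since $D_m$ is bounded on the remaining range. In each box we place an affine copy of an optimal set for $D_m(2u)$. A convex body in $[0,1]^m$ of volume at least $u$ contains one of volume exactly $u$. By Lemma \ref{test}(i) the latter lies in one of the boxes, where it has relative volume $2u$, so it contains one of our points.

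It follows that $uD_m(u)$ changes by a bounded factor when $u$ does. The numbers $A2^{jn}v$ in \eqref{sum} form a geometric progression of ratio $2^n$, whose first term is $\asymp v$ and whose last term is $\asymp1$. The remaining assertions follow.
\end{proof}

The next lemma says that prescribing the diameter of a convex body reduces the piercing problem by one dimension. For $n=2$ it is a single layer of the construction of Bambah and Woods \cite{bw}.

\begin{lem}\label{long}
Fix $\kappa\ge1$. For every $u>0$ there is a set of $\ll_\kappa D_{n-1}(u)$ points which meets the interior of every convex body $K\subset[-2\kappa,2\kappa]^n$ with $\diam K\ge1/2$ and $\lambda(K)\ge u$.
\end{lem}

\begin{proof}
For some $i$, the projection of $K$ to the $i$-th coordinate axis is an interval of length at least $1/(2\sqrt n)$. The middle half of this interval contains a multiple $t$ of $1/(4n)$. By Fubini's theorem, some section $K\cap\{x_i=t_0\}$ has $(n-1)$-dimensional volume at least $u/(4\kappa)$. Join this section to a point of $K$ at which $x_i$ is extremal, choosing the side so that the resulting cone meets $\{x_i=t\}$. This shows that $K\cap\{x_i=t\}$ contains a homothetic copy of the first section with ratio at least $1/4$. Shrinking this copy by a further factor $2$ about one of its relative interior points, we obtain a convex subset of $\{x_i=t\}$ which lies in the interior of $K$ and has $(n-1)$-dimensional volume at least $8^{1-n}u/(4\kappa)$.

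It therefore suffices to place a scaled copy of an optimal set for $D_{n-1}(8^{1-n}(4\kappa)^{-n}u)$ in each of the boundedly many sections of $[-2\kappa,2\kappa]^n$ by hyperplanes $\{x_i=t\}$ with $4nt\in\Z$. Lemma \ref{doubling} gives the stated bound.
\end{proof}

\section{Proof of Theorem \ref{lower}}

On a flat surface, a convex set cannot pass around a point of the net. On a curved surface it can: a point at height $h^2$ above the surface drops out of the convex hull of a thin strip once a piece of length about $h$ is cut out of the strip. To pierce strips of length $s$, the net therefore has to invest about $\eps^{-1}$ points at height about $s^2$, or many more at smaller heights. We sum this requirement over a lacunary sequence of lengths $s$. Summation over dyadic shapes of boxes is the device of Roth's method in discrepancy theory, and was applied to weak nets in \cite{bmn}.

\begin{proof}
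\textbf{Step 1: Reduction to a graph:}
Near an interior point where the second fundamental form is non-zero, $M$ is the graph of a $C^2$ map from a domain in $\R^n$ to $\R^{d-n}$. One of the components of this map has a non-zero second derivative in some direction. We discard the other components, rotate the domain, change the sign if necessary, restrict to a small cube and rescale. This gives an affine map $\pi:\R^d\to\R^{n+1}$ which takes a compact patch $M'\subset M$ diffeomorphically onto the graph of a function $f\in C^2(I)$ satisfying \eqref{curved}.

For compact $E\subset I$, the convex hull of $M'\cap\pi^{-1}(F(E))$ is compact, has $\sigma_M$-measure $\gg\lambda(E)$, and is mapped by $\pi$ onto $\conv F(E)$. Hence the image of a weak $\eps$-net for $\sigma_M$ is a $v$-net for $f$, where $v$ is a fixed multiple of $\eps$. It suffices to prove that every $v$-net $\Net$ for $f$ satisfies
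\begin{equation}\label{goal}
|\Net|\gg\frac1v\log\frac1v.
\end{equation}

\textbf{Step 2: Points in a convex hull:}
We write the points of $\Net$ as $p=(x_p,z_p)$, with $x_p\in\R^n$. We may discard those with $x_p\notin I$. For the others we define
\[
h_p:=\sqrt{2\max\{z_p-f(x_p),0\}}.
\]
Consider a set $Z=J\times T\subset I$, where $J$ is a closed interval of length $s$ and $T\subset\R^{n-1}$ is a convex body contained in a cube of side $s$. Put $\beta:=\sqrt{2bn}$ and
\[
\Net(Z):=\{p\in\Net:\ x_p\in Z,\ h_p\le\beta s\}.
\]
Furthermore, put $\gamma:=0$ if $f$ satisfies \eqref{convex}, and $\gamma:=3b$ otherwise.

Let $E\subset Z$ be compact and let $p\in\Net\cap\conv F(E)$. We claim that $p\in\Net(Z)$, and that there is a point $x\in E$ whose first coordinate satisfies
\begin{equation}\label{near}
|x_1-(x_p)_1|\le h_p+\gamma\diam T.
\end{equation}
Indeed, write $p=\sum_ia_iF(x^{(i)})$ as a convex combination with $x^{(i)}\in E$. Then $x_p=\sum_ia_ix^{(i)}\in Z$, and the linear terms cancel in
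\begin{equation}\label{variance}
\sum_ia_i\,g_{x_p}(x^{(i)})=z_p-f(x_p).
\end{equation}
The left-hand side is at most $b(\diam Z)^2\le bns^2$, so $h_p\le\beta s$. Moreover, by \eqref{variance} one of the points $x=x^{(i)}$ satisfies $g_{x_p}(x)\le h_p^2/2$. Write $x-x_p=(\xi,\zeta)\in\R\times\R^{n-1}$. If \eqref{convex} holds, then $\xi^2\le g_{x_p}(x)$, and \eqref{near} follows. In general, Taylor's theorem and \eqref{curved} give
\[
g_{x_p}(x)\ge\xi^2-2b|\xi||\zeta|-b|\zeta|^2\ge\tfrac12\xi^2-3b^2|\zeta|^2 .
\]
Thus $\xi^2\le h_p^2+6b^2(\diam T)^2$, which again implies \eqref{near}.

\medskip
\textbf{Step 3: Cutting out the net points:}
We show that
\begin{equation}\label{key}
\lambda(Z)\ge2v\qquad\Longrightarrow\qquad\sum_{p\in\Net(Z)}\bigl(h_p+\gamma\diam T\bigr)\ge\frac s4 .
\end{equation}
Suppose that $\lambda(Z)\ge 2v$ and that the sum is smaller than $s/4$. Choose $\eta>0$ so small that the open intervals with centers $(x_p)_1$ and radii $h_p+\gamma\diam T+\eta$, for $p\in\Net(Z)$, have total length at most $s/2$. Let $J'$ be what remains of $J$ after these intervals are removed. The set $E:=J'\times T$ is compact and has measure at least $v$, so $\conv F(E)$ contains a point $p\in\Net$. By Step 2 we have $p\in\Net(Z)$, and then \eqref{near} contradicts the definition of $J'$.

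\medskip
\textbf{Step 4: Summation over scales:}
Let $j_0$ be the largest integer with $2v\,2^{j_0n}\le1$, so that $j_0\asymp\log(1/v)$. For $1\le j\le j_0$ put
\[
s_j:=2^{-j},\qquad w_j:=(2v/s_j)^{1/(n-1)}\le s_j .
\]
This is where we use that $n\ge2$. For $\tau$ uniformly distributed in $[0,1/2]^n$, the box
\[
Z=\tau+[0,s_j]\times[0,w_j]^{n-1}
\]
lies in $I$, has volume $2v$, and contains any given point with probability at most $2^{n+1}v$. We divide \eqref{key} by $s_j$ and take expectations, obtaining
\begin{equation}\label{level}
\frac14\le2^{n+1}v\sum_{p\in\Net}\left(\frac{h_p}{s_j}\mathbf{1}_{\{h_p\le\beta s_j\}}+3b\sqrt n\,\frac{w_j}{s_j}\right).
\end{equation}
For fixed $p$, the non-zero values of the first term form a geometric progression of ratio $2$ and are at most $\beta$, so their sum over $j$ is at most $2\beta$. The numbers $w_j/s_j=(2v\,2^{jn})^{1/(n-1)}$ form a geometric progression of ratio at least $2$ and are at most $1$, so their sum is at most $2$. Summing \eqref{level} over $j$ gives
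\[
\frac{j_0}4\le2^{n+1}v\,|\Net|\,\bigl(2\beta+6b\sqrt n\bigr).
\]
This is \eqref{goal}, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{general}}

For the upper bound we attach to each dyadic cube of side $s$ a piece of a hyperplane at height about $s^2$ above the surface. These pieces play the role of the cells of the hyperbolic tessellation in \cite{ceggsw}. The main point is that every heavy convex set cuts one of them in a convex body of large volume \emph{and of diameter comparable to $s$}. Lemma \ref{long} can then be applied.

\begin{proof}
\textbf{Step 1: Preparations:}
Here $n=d-1$. The ovaloid $M$ is covered by finitely many compact patches, each of which is taken by an invertible affine map onto the graph of a function $f\in C^2(I)$ satisfying \eqref{convex}. On each patch, $\sigma_M$ is comparable to Lebesgue measure on $I$. If $K$ is closed and convex and $\sigma_M(K)\ge\eps$, then in the coordinates of one of the patches the compact set $E=\{x\in I:F(x)\in K\}$ has measure $\gg\eps$, and $\conv F(E)\subset K$.

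In view of Lemma \ref{doubling}, the upper bound follows if we construct, for $f$ satisfying \eqref{convex}, a $v$-net of size $\ll\Sigma_{n-1}(v)/v$. Our net will even meet the interior of every set $\conv F(E)$ in question. We fix the constants
\[
\kappa:=2+\sqrt n,\qquad L:=64b\kappa ,
\]
and a compact set $E\subset I$ with $\lambda(E)\ge v$.

\medskip
\textbf{Step 2: Choice of a scale:}
We find a compact set $E_0\subset E$ and a point $y\in E$ such that
\begin{equation}\label{far}
\lambda(E_0)\ge c_0v,\qquad\dist(y,E_0)\ge L\diam E_0 ,
\end{equation}
where $c_0>0$ depends only on $n$ and $b$. Let $k$ be such that a ball of radius $2L+1$ can be covered by $k$ balls of radius $1$. The function $t\mapsto\max_x\lambda(E\cap B(x,t))$ is continuous and increases from $0$ to $\lambda(E)$. Choose $t$ at which it equals $\lambda(E)/(2k)$, choose $x$ attaining the maximum, and put $E_0:=E\cap B(x,t)$. The ball $B(x,(2L+1)t)$ contains at most half of the measure of $E$, so there is a point $y\in E$ outside it. Then $\dist(y,E_0)\ge2Lt$, and \eqref{far} holds with $c_0=1/(2k)$.

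By \eqref{far} we have $0<\diam E_0\le\sqrt n/L<1$. Let $s=2^{-j}$ satisfy $s\le\diam E_0<2s$. Then $j\ge0$, and since $c_0v\le\lambda(E_0)\le(2s)^n$, we have
\begin{equation}\label{range}
2^{jn}v\le2^n/c_0 .
\end{equation}
Let $c$ be the center of a dyadic subcube of $I$ of side $s$ which meets $E_0$. Then $E_0$ is contained in the convex set $U:=I\cap B(c,\kappa s)$, and
\begin{equation}\label{R}
R:=|y-c|\ge(L-\kappa)s\ge32b\kappa s .
\end{equation}

\medskip
\textbf{Step 3: Central projection:}
Put $H:=2b\kappa^2s^2$, and parametrize the hyperplane at height $H$ above the tangent hyperplane at $F(c)$ by
\[
\Pi_{c,s}(x):=\bigl(x,\ f(c)+\nabla f(c)\cdot(x-c)+H\bigr),\qquad x\in\R^n .
\]
This hyperplane depends only on the dyadic cube. We project $F(E_0)$ onto it from the point $F(y)$.

Write $g:=g_c$. By \eqref{taylor} and \eqref{R}, we have $g(y)\ge R^2\ge2H$, while $0\le g(x)\le H/2$ and $|\nabla g(x)|\le2b\kappa s$ for $x\in U$. In particular $g(y)-g(x)\ge R^2/2$. For $x\in U$ we define
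\[
\theta(x):=\frac{H-g(x)}{g(y)-g(x)}\in(0,1),\qquad\psi(x):=x+\theta(x)(y-x).
\]
Since $(1-\theta(x))g(x)+\theta(x)g(y)=H$, we have
\begin{equation}\label{segment}
(1-\theta(x))F(x)+\theta(x)F(y)=\Pi_{c,s}(\psi(x)).
\end{equation}
Moreover,
\[
\theta(x)\le\frac{4b\kappa^2s^2}{R^2},\qquad
|\nabla\theta(x)|=\frac{(g(y)-H)\,|\nabla g(x)|}{(g(y)-g(x))^2}\le\frac{4b\kappa s}{R^2}.
\]
As $|y-x|\le2R$, these estimates and \eqref{R} give
\[
|\psi(x)-x|\le\frac{8b\kappa^2s^2}{R}\le\frac{\kappa s}4
\]
and
\[
\|\nabla\psi(x)-\mathbb{I}\|\le\theta(x)+2R\,|\nabla\theta(x)|\le\frac1{256}+\frac14\le\frac12 .
\]
Because $U$ is convex, it follows that $|\psi(x)-\psi(x')|\ge|x-x'|/2$ for all $x,x'\in U$. Consequently the convex body $K_0:=\conv\psi(E_0)$ satisfies
\begin{equation}\label{section}
K_0\subset B(c,2\kappa s),\qquad\diam K_0\ge\frac s2,\qquad\lambda(K_0)\ge2^{-n}c_0v .
\end{equation}
By \eqref{segment}, $\Pi_{c,s}(K_0)$ is contained in $\conv F(E)$. The sets $F(E_0)$ and $\{F(y)\}$ lie strictly on opposite sides of the hyperplane. Hence $\Pi_{c,s}$ maps interior points of $K_0$ to interior points of $\conv F(E)$.

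\medskip
\textbf{Step 4: The net:}
For each $j\ge0$ satisfying \eqref{range}, let $Y_j$ be the set given by Lemma \ref{long} for $u=2^{-n}c_0v\,2^{jn}$. Let $\Net$ be the union of the sets
\[
\Pi_{c,s}(c+sY_j),\qquad s=2^{-j},
\]
over all these $j$ and over the centers $c$ of all $2^{jn}$ dyadic subcubes of $I$ of side $s$. This set does not depend on $E$. By \eqref{section}, the body $(K_0-c)/s$ satisfies the hypotheses of Lemma \ref{long}, so $\Net$ meets the interior of $\conv F(E)$. By \eqref{sum},
\[
|\Net|\ll\sum_{j}2^{jn}D_{n-1}\bigl(2^{-n}c_0v\,2^{jn}\bigr)\ll\frac{\Sigma_{n-1}(v)}{v}.
\]
This proves the upper bound, and thereby completes the proof of Theorem \ref{main}.

\medskip
\textbf{Step 5: The lower bound:}
Put $m:=n-1=d-2$. In the coordinates of any one of the patches, a weak $\eps$-net for $\sigma_M$ is a $v$-net $\Net$ for a function $f$ satisfying \eqref{convex}, where $v$ is a fixed multiple of $\eps$. We use the notation of the proof of Theorem \ref{lower}; now $\gamma=0$.

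Let $s=2^{-j}$, where $j\ge0$ is such that $u:=2v\,2^{jn}\le1/C_m$. Let $Q=J\times Q'$ be a closed dyadic subcube of $I$ of side $s$, and transfer the family $\mathfrak{T}(u)$ of Lemma \ref{test} to $Q'$ by scaling. For every simplex $T$ in this family we have $\lambda(J\times T)\ge2v$, so by \eqref{key},
\begin{equation}\label{weight}
\sum_{p\in\Net(J\times T)}\frac{h_p}s\ge\frac14 .
\end{equation}
Put $\Lambda:=8C_m\log(1/v)$, and retain the points $p\in\Net(Q)$ independently, each with probability $\min\{1,\Lambda h_p/s\}$. If one of these probabilities equals $1$ for a point of $\Net(J\times T)$, then this point is certainly retained. Otherwise, by \eqref{weight}, the probability that no point of $\Net(J\times T)$ is retained is at most $e^{-\Lambda/4}=v^{2C_m}$. There are at most $v^{-C_m}$ simplices. Thus, with probability greater than $1/2$, the projections to $Q'$ of the retained points meet all of them, and hence meet every convex body in $Q'$ of relative volume at least $C_mu$. By Markov's inequality this can be achieved with at most twice the expected number of points, so that
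\[
D_m(2C_mv\,2^{jn})\le2\sum_{p\in\Net(Q)}\min\Bigl\{1,\frac{\Lambda h_p}s\Bigr\}.
\]

We sum this inequality over all $Q$ and $j$. A point $x_p$ belongs to at most $2^n$ cubes of a given size, and
\[
\sum_{s=2^{-j}\ge h_p/\beta}\min\Bigl\{1,\frac{\Lambda h_p}s\Bigr\}\le\log_2(\beta\Lambda)+3\ll\log\log\frac1v .
\]
Therefore
\[
\sum_{j\ge0,\ 2C_mv\,2^{jn}\le1}2^{jn}D_m(2C_mv\,2^{jn})\ll|\Net|\log\log\frac1v .
\]
By Lemma \ref{doubling} the left-hand side is $\asymp\Sigma_{d-2}(\eps)/\eps$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
We may intersect all convex sets and all nets with the compact set $\conv M$. The net $\Net$ constructed above meets the interior of every closed convex set of $\sigma_M$-measure at least $\eps$. Suppose that for infinitely many $k$ it misses a compact convex set $K_k$ with $\mu_k(K_k)\ge\eps$. By Blaschke's selection theorem, a subsequence of these sets converges in the Hausdorff metric to a compact convex set $K$. Weak convergence shows that every closed neighborhood of $K$ has $\sigma_M$-measure at least $\eps$, and hence so does $K$. Thus some point of $\Net$ is interior to $K$, and it belongs to $K_k$ for all large $k$ in the subsequence. This contradiction proves the upper bounds.

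For the lower bounds it suffices to show that $W(\mu_k,\eps)\ge W(\sigma_M,2\eps)$ for all large $k$. Otherwise, along a subsequence, there are weak $\eps$-nets $\Net_k$ for $\mu_k$ which converge to a set of fewer than $W(\sigma_M,2\eps)$ points. This limit misses a compact convex set $K$ with $\sigma_M(K)\ge2\eps$. For small $\eta>0$ and large $k$ in the subsequence, the convex set $K+B(0,\eta)$ is disjoint from $\Net_k$ and has $\mu_k$-measure at least $\eps$, which is again a contradiction.
\end{proof}

\section{\textbf{Appendix:} Proof of Lemma \ref{test}}

The argument uses the standard approximation of a convex body by an inscribed simplex of maximal volume.

\begin{proof}
Let $S$ be a simplex of maximal volume in the convex body $K\subset\R^m$, and let $\ell_0,\dots,\ell_m$ be its barycentric coordinates. Replacing the $i$-th vertex of $S$ by $x$ multiplies its volume by $|\ell_i(x)|$, so $|\ell_i|\le1$ on $K$. The set $\{x:\ell_i(x)\le1\text{ for all }i\}$ is a homothetic copy of $S$ with ratio $-m$. Hence
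\begin{equation}\label{simplex}
\lambda(S)\ge m^{-m}\lambda(K).
\end{equation}
Order the vertices of $S$. The product of the distances of the last $m$ of them from the affine hull of their predecessors equals $m!\,\lambda(S)$. Therefore some altitude of $S$ is at most $(m!\,\lambda(K))^{1/m}$, and the corresponding slab $\{|\ell_i|\le1\}$ proves (i).

For (ii), let $\mathfrak{T}(u)$ consist of all simplices of volume at least $u$ with vertices in $u\Z^m\cap[0,1]^m$. As $u\le1/2$, there are at most $(1+1/u)^{m(m+1)}\le u^{-2m(m+1)}$ of them. Suppose that $K\subset[0,1]^m$ and $\lambda(K)\ge C_mu$. The facets of $S$ have bounded volume, so by \eqref{simplex} all altitudes of $S$ are $\gg C_mu$. Thus $|\nabla\ell_i|\ll(C_mu)^{-1}$, with an implied constant which depends on $m$ but not on the choice of $C_m$.

Shrink $S$ by the factor $1/2$ about its centroid. The barycentric coordinates of the new vertices are all at least $1/(2m+2)$, and they form a matrix of determinant $2^{-m}$. Now move each new vertex to a nearest point of $u\Z^m$. This changes each entry of the matrix by $\ll1/C_m$. If $C_m$ is sufficiently large, the entries remain positive and the determinant remains at least $2^{-m-1}$. The resulting simplex is then contained in $S$, and its volume is at least $2^{-m-1}m^{-m}C_mu\ge u$. Hence it belongs to $\mathfrak{T}(u)$.
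\end{proof}

\end{document}
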